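\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Classification for the Cubic Nonlinear Schr\"odinger System in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Guo, Luo and Wei, of the $H^1$ solutions of
\[
u_i''+2\Big(\sum_{k=1}^Nu_k^2\Big)u_i=-\mu_iu_i\quad\mbox{in }\R,\qquad i=1,\dots,N,
\]
where $\mu_1\le\cdots\le\mu_N<0$. One monotonicity identity shows that the matrix $\int_{-\infty}^xuu^\T dt$ satisfies a Riccati equation with constant coefficients, and integrating this equation produces the explicit formula for $u$. The argument is the same for all $N$ and all $\mu_i$, distinct or not. It needs neither a family of solutions constructed beforehand nor any estimate of decay rates. The mass identities and the nondegeneracy of solutions follow in a few lines.
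\end{abstract}

\section{Introduction}

This paper concerns the real-valued solutions of the cubic Schr\"odinger system
\begin{equation}\label{sys}
u_i''+2\Big(\sum_{k=1}^Nu_k^2\Big)u_i=-\mu_iu_i\quad\mbox{in }\R,\qquad u_i\in H^1(\R),\quad i=1,\dots,N,
\end{equation}
where $\mu_1\le\cdots\le\mu_N<0$. Throughout, we write $\eta_i=\sqrt{|\mu_i|}$. The solutions of \eqref{sys} are profiles of standing waves for the Manakov system \cite{M} of nonlinear optics. They also appear in mean-field models of fermions and in the study of finite-rank Lieb--Thirring inequalities, see \cite{FGL}.

For $N=1$, the nonzero solutions are the translates of $\pm\eta_1/\cosh(\eta_1x)$. Frank, Gontier and Lewin \cite{FGL} found all solutions for $N=2$. The case $N=3$ is the main theorem of Guo, Luo and Wei \cite{GLW1}.

\medskip
\noindent{\bf Theorem A} (\cite[Theorem 1.1]{GLW1}).
{\em Let $N=3$ and $\mu_1\le\mu_2\le\mu_3<0$. For each solution $u\in H^1(\R)^3$ of \eqref{sys} there is $(a_1,a_2,a_3)\in\R^3$ such that $u_i=g_i/f$ for $i=1,2,3$, where
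\begin{align*}
g_i&=a_ie^{\eta_ix}+\sum_{j=1}^{3}\frac{a_ia_j^2(\eta_i-\eta_j)}{4\eta_j^2(\eta_i+\eta_j)}e^{(\eta_i+2\eta_j)x}\\
&\quad+\sum_{j<k}\frac{a_ia_j^2a_k^2(\eta_j-\eta_k)^2(\eta_i-\eta_j)(\eta_i-\eta_k)}
{16\eta_j^2\eta_k^2(\eta_j+\eta_k)^2(\eta_i+\eta_j)(\eta_i+\eta_k)}e^{(\eta_i+2\eta_j+2\eta_k)x},\\
f&=1+\sum_{j=1}^{3}\frac{a_j^2}{4\eta^2_j}e^{2\eta_jx}+\sum_{j<k}\frac{a_j^2a_k^2(\eta_j-\eta_k)^2}{16\eta_j^2\eta_k^2(\eta_j+\eta_k)^2}e^{2(\eta_j+\eta_k)x}\\
&\quad+\frac{a_1^2a_2^2a_3^2}{64\eta_1^2\eta_2^2\eta_3^2}\,e^{2(\eta_1+\eta_2+\eta_3)x}\prod_{j<k}\frac{(\eta_j-\eta_k)^2}{(\eta_j+\eta_k)^2}.
\end{align*}}

The proof in \cite{GLW1} constructs these solutions by Hirota's method. It then uses three constants of motion and the branches of an algebraic curve to show that they exhaust the admissible initial data.

The same authors later found a simpler proof, valid for every $N$, see \cite{GLW2} and also Chen, Guo, Luo and Wei \cite{CGLW}. It is the simplest proof known to us. Besides a determinant expansion, it has four steps:
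\begin{itemize}
\item[(a)] a determinant ansatz is verified to solve \eqref{sys};
\item[(b)] asymptotic integration gives $u_i=(a_i+o(1))e^{\eta_ix}$ at $-\infty$ for an arbitrary solution;
\item[(c)] a uniqueness principle at $-\infty$ identifies solutions with the same coefficients $a_i$;
\item[(d)] the case of repeated $\mu_i$ is reduced to the case of distinct $\mu_i$.
\end{itemize}
Our purpose is to show that \eqref{sys} can be integrated directly, so that none of (a)--(d) is needed for Theorem A. The contribution of this paper is the proof: the classification, the masses and the nondegeneracy stated below are known from \cite{GLW1,GLW2,CGLW}.

Given $a\in\R^N$ and $S\subset\{1,\dots,N\}$, put
\[
f_S(x)=\prod_{j\in S}\frac{a_j^2e^{2\eta_jx}}{4\eta_j^2}\prod_{\substack{j,k\in S\\ j<k}}\Big(\frac{\eta_j-\eta_k}{\eta_j+\eta_k}\Big)^2,
\]
where empty products equal $1$. We prove the classification in the following form.

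\begin{thm}\label{main}
Let $N\ge1$ and $\mu_1\le\cdots\le\mu_N<0$. For each solution $u\in H^1(\R)^N$ of \eqref{sys} there is a unique $a\in\R^N$ such that
\begin{equation}\label{formula}
u_i=\frac{g_i}{f},\qquad f=\sum_Sf_S,\qquad g_i=a_ie^{\eta_ix}\sum_Sf_S\prod_{j\in S}\frac{\eta_i-\eta_j}{\eta_i+\eta_j},\qquad i=1,\dots,N,
\end{equation}
where $S$ runs over all subsets of $\{1,\dots,N\}$. Conversely, \eqref{formula} defines an $H^1$ solution for every $a\in\R^N$.
\end{thm}

\begin{rem}
For $N=3$, grouping the terms of \eqref{formula} according to $|S|$ gives exactly the formulas of Theorem A. The set $S=\{1,2,3\}$ contributes nothing to $g_i$, because it contains $i$.
\end{rem}

We now describe the proof. Regard $u$ as a column vector and let $\Lambda=\diag(\eta_1,\dots,\eta_N)$. Since $|u|^2u=(uu^\T)u$, the system can be written with a matrix potential of rank at most one:
\begin{equation}\label{vec}
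u''=(\Lambda^2-2uu^\T)u.
\end{equation}
This suggests introducing the symmetric matrix
\begin{equation}\label{defA}
A(x):=\Lambda-\int_{-\infty}^xu(t)u(t)^\T\,dt.
\end{equation}
We show that every solution satisfies
\begin{equation}\label{key}
u'=Au,\qquad A^2+uu^\T=\Lambda^2.
\end{equation}
For $u=1/\cosh x$ one has $A=-\tanh x$, and \eqref{key} consists of two familiar identities. In general, the errors in the two equations have a sum of squares which vanishes at $-\infty$ and is nonincreasing on a left half-line, and this forces both errors to be zero. It follows that $A'=A^2-\Lambda^2$. Solving this equation turns \eqref{sys} into $N$ linear algebraic equations, and \eqref{formula} is Cramer's rule.

Several ingredients come from earlier work. The linear algebraic system is the one of Kay and Moses \cite{KM} for reflectionless potentials, and the construction of solutions of \eqref{sys} from such potentials goes back at least to Nogami and Warke \cite{NW}. Its expansion in Cauchy determinants is classical, and is the step that we share with \cite[Subsection 2.1]{GLW2}. Matrix Riccati equations are standard in the commutation method \cite{BL1}, and $A'=A^2-\Lambda^2$ is, up to a sign convention, the equation for the multichannel supersymmetric partners of the zero potential \cite{SSB}. Read and Schulz \cite{RS}, extending an idea of Benguria and Loss \cite{BL2}, used the cumulative mass matrix $\int_{-\infty}^xuu^\T dt$ to prove a sharp Lieb--Thirring inequality. The step that appears to be new is the direct derivation of \eqref{key} for an arbitrary solution of \eqref{sys}.

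We next give two applications of \eqref{key}. Letting $x\to+\infty$ determines the masses. Write $J_i=\{j:\mu_j=\mu_i\}$, and call $u$ normalized if $\int_\R u_i^2\,dx=1$ for all $i$.

\begin{cor}\label{mass}
Let $u$ be the solution \eqref{formula}.
\begin{itemize}
\item[(i)] If $a_i\ne0$, then $\int_\R u_i^2\,dx=2\eta_ia_i^2\big/\sum_{j\in J_i}a_j^2$.
\item[(ii)] The solution $u$ is normalized if and only if, for every $i$, one has $\eta_i=|J_i|/2$ and $|a_j|=|a_i|\ne0$ for all $j\in J_i$.
\item[(iii)] If $N\ge2$, then $u_1,\dots,u_N$ are not orthonormal in $L^2(\R)$.
\end{itemize}
\end{cor}

\begin{rem}
By (ii), the parameters that admit normalized solutions correspond to the partitions of $N$ into distinct parts. For $N=3$, the partitions $3$ and $2+1$ give $\mu=(-\frac94,-\frac94,-\frac94)$ and $\mu=(-1,-1,-\frac14)$. These are the two families of \cite[Theorem 1.2]{GLW1}.
\end{rem}

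The second application concerns the linearization of \eqref{sys} at $u$, namely
\begin{equation}\label{lin}
\phi''=W\phi\quad\mbox{in }\R,\qquad W:=\Lambda^2-2|u|^2I-4uu^\T.
\end{equation}
Its $H^1$ solutions can be read off from the columns of $A$. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$.

\begin{thm}\label{nondeg}
Let $\mu_1\le\cdots\le\mu_N<0$, and let $u\in H^1(\R)^N$ solve \eqref{sys} with $u_i\not\equiv0$ for every $i$. Then the solutions of \eqref{lin} in $H^1(\R)^N$ form a space of dimension $N$, with basis $u_1Ae_1,\dots,u_NAe_N$.
\end{thm}

The rest of the paper is arranged as follows. Section 2 establishes \eqref{key}. Section 3 integrates these identities, and Subsection 3.1 deduces Theorem \ref{main} and Corollary \ref{mass}. Theorem \ref{nondeg} is proved in Section 4.

\section{First-Order Analysis of Solutions}

This section contains the key step of the paper.

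\begin{lem}\label{lemkey}
Let $u\in H^1(\R)^N$ solve \eqref{sys}, and define $A$ by \eqref{defA}. Then \eqref{key} holds in $\R$.
\end{lem}

\noindent{\bf Proof.} Since $u$ is bounded and continuous, \eqref{vec} shows that $u$ is of class $C^2$ and that $u''\in L^2$. Hence $u$ and $u'$ both lie in $H^1$ and tend to $0$ at $\pm\infty$. Set
\[
w:=u'-Au,\qquad Q:=A^2+uu^\T-\Lambda^2.
\]
Then $Q$ is symmetric, and $w,Q\to0$ as $x\to-\infty$. Using \eqref{vec}, $A'=-uu^\T$ and $u'=w+Au$, we find
\begin{equation}\label{wQ}
\begin{aligned}
w'&=(\Lambda^2-2uu^\T)u+uu^\T u-A(w+Au)=-Aw-Qu,\\
Q'&=-u(Au)^\T-(Au)u^\T+u'u^\T+u(u')^\T=wu^\T+uw^\T.
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{mono}
\Big(|w|^2+\frac12\tr Q^2\Big)'=-2w^\T Aw-2w^\T Qu+2w^\T Qu=-2w^\T Aw.
\end{equation}
Since $A\to\Lambda$ at $-\infty$, the matrix $A$ is positive definite on some half-line $(-\infty,x_0]$. There the nonnegative function $|w|^2+\frac12\tr Q^2$ is nonincreasing by \eqref{mono}, and it tends to $0$ at $-\infty$. Thus $w(x_0)=0$ and $Q(x_0)=0$. As \eqref{wQ} is a homogeneous linear system for $(w,Q)$ with continuous coefficients, $w$ and $Q$ vanish in all of $\R$. \qed

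\section{Classification of Solutions}

In this section we solve \eqref{key}. For $a\in\R^N$, define a vector $z$ and a positive definite matrix $K$ by
\begin{equation}\label{defK}
z_i(x):=\frac{a_i}{2\eta_i}e^{\eta_ix},\qquad
K(x):=(2\Lambda)^{-1}+\int_{-\infty}^xzz^\T dt=\Big(\frac{\delta_{jk}}{2\eta_j}+\frac{z_jz_k}{\eta_j+\eta_k}\Big)_{j,k}.
\end{equation}

\begin{prop}\label{proplin}
If $u\in H^1(\R)^N$ solves \eqref{sys}, then $Ku=z$ in $\R$ for some $a\in\R^N$.
\end{prop}

\noindent{\bf Proof.} Let $P:=A+\Lambda$. By Lemma \ref{lemkey},
\begin{equation}\label{ric}
P'=-uu^\T=A^2-\Lambda^2=AP-P\Lambda,\qquad\mbox{and so}\qquad (Pe^{x\Lambda})'=A\,Pe^{x\Lambda}.
\end{equation}
Since $P\to2\Lambda$ at $-\infty$, the matrix $Pe^{x\Lambda}$ is invertible at some point. It is therefore invertible everywhere and is a fundamental matrix of the linear equation $v'=Av$. By Lemma \ref{lemkey}, $u$ solves this equation, so $u=Pe^{x\Lambda}c$ for a constant vector $c$. With $a:=2\Lambda c$, this says that $u=Pz$. Hence
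\[
(P^{-1})'=P^{-1}uu^\T P^{-1}=zz^\T.
\]
Integrating from $-\infty$ gives $P^{-1}=K$, and thus $Ku=z$. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{mass}}

It remains to write out the solution of $Ku=z$. We use Cauchy's determinant formula: for positive numbers $s_j,t_j$, distinct or not,
\begin{equation}\label{cauchy}
\det\Big(\frac1{s_j+t_k}\Big)_{j,k}=\frac{\prod_{j<k}(s_j-s_k)(t_j-t_k)}{\prod_{j,k}(s_j+t_k)}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}.} Fix $a\in\R^N$. After multiplication by $2\Lambda$, the equation $Ku=z$ becomes
\[
(I+M)u=y,\qquad y_j:=a_je^{\eta_jx},\qquad M_{jk}:=\frac{y_jz_k}{\eta_j+\eta_k}.
\]
By \eqref{cauchy}, the principal minor of $M$ with index set $S$ is $f_S$. Thus $\det(I+M)=\sum_Sf_S=f$.

Let $M^{(i)}$ be $M$ with its $i$-th column replaced by $y$. By Cramer's rule and multilinearity in the columns, $fu_i$ is the sum of the principal minors of $M^{(i)}$ with index sets $S\cup\{i\}$, where $i\notin S$. Such a minor is $y_i\prod_{j\in S}y_jz_j$ times a Cauchy determinant whose $i$-th column has been replaced by ones. To evaluate it, take \eqref{cauchy} on $S\cup\{i\}$ with $s_j=\eta_j$ for all $j$ and $t_j=\eta_j$ for $j\in S$, multiply by $t_i$, and let $t_i\to\infty$. The factors involving the index $i$ satisfy
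\[
\frac{t_i}{\eta_i+t_i}\prod_{j\in S}\frac{(\eta_i-\eta_j)(t_i-\eta_j)}{(\eta_i+\eta_j)(\eta_j+t_i)}\longrightarrow\prod_{j\in S}\frac{\eta_i-\eta_j}{\eta_i+\eta_j},
\]
so the minor equals $y_if_S\prod_{j\in S}\frac{\eta_i-\eta_j}{\eta_i+\eta_j}$. This expression is zero when $i\in S$, so we may sum over all $S$ and obtain $fu_i=g_i$. Hence $K^{-1}z$ is given by \eqref{formula}.

By Proposition \ref{proplin}, every solution therefore has the form \eqref{formula}, which in particular proves Theorem A. The vector $a$ is unique, because \eqref{formula} gives
\begin{equation}\label{lim}
a_i=\lim_{x\to-\infty}e^{-\eta_ix}u_i(x).
\end{equation}

For the converse we reverse the steps. Given $a\in\R^N$, set $P:=K^{-1}$, $u:=Pz$ and $A:=P-\Lambda$. From \eqref{defK} we have $K'=zz^\T$ and $\Lambda K+K\Lambda=I+zz^\T$. Multiplying these identities by $P$ on both sides gives $P'=-uu^\T$ and $A^2+uu^\T=\Lambda^2$. So \eqref{ric} holds, whence $u'=Au$ and
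\[
u''=(A'+A^2)u=(\Lambda^2-2uu^\T)u.
\]
Finally, $0<P\le2\Lambda$. Thus $|u|^2=-(\tr P)'$ is integrable, and $u'=Au$ lies in $L^2$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{mass}.} (i) Let $G:=\int_\R uu^\T dx$. Letting $x\to+\infty$ in \eqref{key}, we get
\begin{equation}\label{G}
(\Lambda-G)^2=\Lambda^2.
\end{equation}
Hence $\Lambda-G$ commutes with $\Lambda^2$, so $G_{ij}=0$ for $j\notin J_i$. For $j\in J_i$, formula \eqref{formula} gives $u_j=(a_j/a_i)u_i$, so $G_{ij}=(a_j/a_i)G_{ii}$. The $(i,i)$ entry of \eqref{G} now reads
\[
2\eta_iG_{ii}=\sum_{j=1}^NG_{ij}^2=\frac{G_{ii}^2}{a_i^2}\sum_{j\in J_i}a_j^2.
\]
Since $G_{ii}>0$ by \eqref{lim}, this proves (i).

(ii) This follows from (i) and the fact that $u_i\equiv0$ when $a_i=0$.

(iii) Nonzero components with the same $\mu_i$ are proportional. An orthonormal solution would thus have $|J_i|=1$ for all $i$. By (ii), all the $\eta_i$ would then equal $\frac12$, so that $N=|J_1|=1$. \qed

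\section{Nondegeneracy of Solutions}

We finally apply \eqref{key} to the linearized system \eqref{lin}.

\medskip
\noindent{\bf Proof of Theorem \ref{nondeg}.} Fix $j$ and let $\phi^{j}:=u_jAe_j$. Since $A$ and $A'$ are bounded, $\phi^j\in H^1(\R)^N$. From $(Ae_j)'=-u_ju$ and \eqref{sys} we obtain
\begin{equation}\label{phi}
(\phi^j)''=(\eta_j^2-2|u|^2)\phi^j-3u_ju_j'u-u_j^2u'.
\end{equation}
The matrix $A$ commutes with $A^2=\Lambda^2-uu^\T$, and $Au=u'$. Therefore
\[
A\Lambda^2-\Lambda^2A=u'u^\T-u(u')^\T.
\]
Applying this to the vector $u_je_j$ gives $\eta_j^2\phi^j=\Lambda^2\phi^j+u_j^2u'-u_ju_j'u$. Since $u^\T\phi^j=u_ju_j'$, equation \eqref{phi} becomes
\[
(\phi^j)''=(\Lambda^2-2|u|^2I)\phi^j-4u_ju_j'u=W\phi^j.
\]

No $a_j$ is zero, because no component vanishes identically. By \eqref{lim}, and since $A\to\Lambda$ and $W\to\Lambda^2$ at $-\infty$, we can choose $x_0$ such that $u_j(x_0)\ne0$ for all $j$, while $A$ and $W$ are positive definite on $(-\infty,x_0]$. Then $\phi^1(x_0),\dots,\phi^N(x_0)$ form a basis of $\R^N$. In particular, the functions $\phi^j$ are linearly independent.

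Let $\phi\in H^1(\R)^N$ solve \eqref{lin}, so that $\phi\in H^2(\R)^N$. After subtracting a linear combination of the $\phi^j$, we may assume that $\phi(x_0)=0$. Integration by parts gives
\[
\int_{-\infty}^{x_0}\big(|\phi'|^2+\phi^\T W\phi\big)\,dx=0.
\]
Hence $\phi=0$ on $(-\infty,x_0]$, and then in $\R$ by uniqueness for the linear equation \eqref{lin}. \qed

\end{document}
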